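\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{redrule}{Reduction}{\bfseries}{\rmfamily}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{A Short Proof of the Pseudoforest Kernel\\ for Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
Let $X$ be a set of vertices of a graph $G$ such that no connected component
of $G-X$ has more than one cycle. Fomin and Str{\o}mme proved that
\textsc{Vertex Cover} parameterized by $|X|$ has a kernel with
$\cO(|X|^{12})$ vertices. We give a short, self-contained proof of this
theorem, which also improves the bound to $\cO(|X|^{6})$. The algorithm has
two reduction rules, and the only outside theorem in its analysis is
K\H{o}nig's. In particular, we do not invoke the cubic kernel of Jansen and
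Bodlaender for feedback vertex sets. Such a kernel comes out as a special case.
\end{abstract}

\section{Introduction}

Kernelization measures polynomial-time preprocessing by comparing the size of
the reduced instance with a parameter of the input. For \textsc{Vertex Cover},
the problem of meeting all edges of a graph with at most $k$ vertices, a
much-studied parameter is the number of vertex deletions needed to reach an
easy graph class. Jansen and Bodlaender~\cite{JB} gave a kernel with
$\cO(|X|^3)$ vertices when deleting $X$ leaves a forest. Majumdar, Raman and
Saurabh~\cite{MRS} gave one with $\cO(|X|^5)$ vertices when it leaves a graph
of maximum degree two. Both classes consist of \emph{pseudoforests}, graphs
with at most one cycle in each component. The main theorem of Fomin and
Str{\o}mme~\cite{FS} is a kernel with $\cO(|X|^{12})$ vertices for the
following problem.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
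\textsc{Vertex Cover/Pseudoforest modulator} (\textsc{VC/PFM})\\
\textbf{Input:} A graph $G$, a set $X\subseteq V(G)$ for which $G-X$ is a
pseudoforest, and an integer $k$.\\
\textbf{Parameter:} $|X|$.\\
\textbf{Question:} Can all edges of $G$ be covered by at most $k$ vertices?
\end{minipage}}\medskip

Their proof has two phases. The first bounds the number of components of
$G-X$, and rests on a long case analysis of independent sets in graphs with one
cycle. The second moves a vertex of each cycle into $X$ and calls the kernel
of~\cite{JB}. Hols and Kratsch~\cite{HK} shortened and generalized the first
phase using half-integral solutions of a linear program. Hols, Kratsch and
Pieterse~\cite{HKP} showed how to reach $\cO(|X|^3)$ components, after which
the same second phase gives $\cO(|X|^9)$ vertices. All these routes depend
on~\cite{JB}, which in turn needs the Nemhauser--Trotter theorem, five
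reduction rules and a separate extremal argument on forests. The
characterization by Bougeret, Jansen and Sau~\cite{BJS} also covers
pseudoforests, by a more general and more technical recursive algorithm.

\medskip\noindent\textbf{Our results.}
We prove from scratch that \textsc{VC/PFM} has a kernel with $\cO(|X|^6)$
vertices. The modulator never grows, and if it is a feedback vertex set, then
at most $24|X|^3+|X|$ vertices remain. We do not revisit the lower bound that
complements the kernel in~\cite{FS}.

The proof cuts $G-X$ into \emph{tiles}, the edges and the unmatched vertices of
a maximum matching. Tiles simplify both phases. In the first, a majority vote
among three independent sets replaces the case analysis and the linear program.
In the second, a degree count finds many disjoint \emph{cells} of one or two
tiles, and a single exchange argument shows that a tile can be removed from
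one of them. The same marking lemma selects the component in the first rule
and the cell in the second.

Several ingredients come from earlier work. Blocking, and the idea of
discarding subsets of $X$ that block too much, are from~\cite{JB}. Our cells
are modelled on the configurations in Reduction Rules~4 and~5 of that paper.
Reduction~\ref{rr:component} is a variant of the rule in~\cite{HK}. The
statement of Lemma~\ref{lem:small} is known~\cite{JB,FS,HK}, and our proof of
it borrows the closure of 2-SAT solutions under majority
(see~\cite{Schaefer}). Tiles are removed by the edge projection of Mannino and
Sassano~\cite{MS}, a case of the clique reduction of Lov\'asz and
Plummer~\cite{LP}. We prove everything we use from these sources.

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:kern} presents the
kernel, and Section~\ref{sec:small} contains the proof of
Lemma~\ref{lem:small}.

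\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Graph theoretic notions.}
Graphs are finite and simple. We write $N(\cdot)$ and $N[\cdot]$ for open and
closed neighborhoods in $G$, and we identify a vertex set with the subgraph it
induces. A maximum independent set is called a MIS, and $\alpha(H)$ is the size
of a MIS of $H$. A pseudoforest has no more edges than vertices, and each of
its minors is a pseudoforest with no more cycles. The value $\alpha$ is
computable in polynomial time for pseudoforests, since branching on one vertex
of the cycle of a component leaves forests.

A \emph{tiling} of a graph $H$ is the partition of $V(H)$ into the pairs of a
maximum matching $M$ and the singletons not covered by $M$. Its $|V(H)|-|M|$
parts are called \emph{tiles}. An independent set has at most one vertex in
each tile.

\begin{proposition}[K\H{o}nig's theorem, see \cite{LP}]\label{prop:konig}
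If $H$ is bipartite and $M$ is a maximum matching of $H$, then
$\alpha(H)=|V(H)|-|M|$. Equivalently, every MIS of $H$ meets every tile.
\end{proposition}

\begin{observation}\label{obs:tiles}
If a pseudoforest $F$ has $c$ cycles and a tiling with $t$ tiles, then
$\alpha(F)\ge t-c$.
\end{observation}

Indeed, delete one edge from each cycle. This does not increase the matching
number, so the resulting forest has an independent set of size at least $t$.
Dropping an endpoint of each deleted edge makes this set independent in $F$.

\medskip\noindent\textbf{Kernels and reductions.}
A \emph{kernel} is a polynomial-time algorithm that maps each instance to an
equivalent one whose size is bounded by a function of the parameter. A
reduction rule is \emph{safe} if its output is an equivalent instance of the
same problem.

\section{Kernelization}\label{sec:kern}

As in~\cite{JB,FS}, we work with independent sets. The problem \textsc{IS/PFM}
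has the same input and parameter as \textsc{VC/PFM}, and asks whether
$\alpha(G)\ge k$. Replacing $k$ by $|V(G)|-k$ turns either problem into the
other. Throughout, $(G,X,k)$ is the current instance and $F:=G-X$.

\begin{definition}[Blocking]
A set $Y\subseteq X$ \emph{blocks} a set $K\subseteq V(F)$ if every MIS of $K$
contains a vertex of $N(Y)$, that is, if $\alpha(K-N(Y))<\alpha(K)$.
\end{definition}

This can be tested in polynomial time. The empty set blocks nothing, and if $Y$
blocks $K$, then so does every superset of $Y$ in $X$. If $I$ is independent
in $G$ and $I\cap X$ blocks $K$, then $|I\cap K|<\alpha(K)$.

\begin{lemma}\label{lem:small}
Let $K\subseteq V(F)$ be connected and let $Y\subseteq X$ be an
inclusion-minimal set blocking $K$. Then $|Y|\le 3$, and $|Y|\le 2$ if $K$ is
bipartite.
\end{lemma}

We give the proof in Section~\ref{sec:small}. The lemma lets us control all
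subsets of $X$ while inspecting only the small ones.

\begin{lemma}[Marking]\label{lem:mark}
Let $\cK$ be a family of disjoint connected subsets of $V(F)$, and let
$s\ge0$. Let $d=3$, or let $d=2$ if all members of $\cK$ are bipartite. If
$|\cK|>s|X|^d$, then in polynomial time we can find $K\in\cK$ such that every
$Y\subseteq X$ that blocks $K$ blocks more than $s$ members of $\cK$.
\end{lemma}

\begin{proof}
Go through the at most $|X|^d$ nonempty subsets of $X$ of size at most $d$.
Whenever such a set blocks at most $s$ members of $\cK$, mark these members.
Some member $K$ stays unmarked. If $Y$ blocks $K$, then by
Lemma~\ref{lem:small} so does a nonempty $Y'\subseteq Y$ with $|Y'|\le d$.
Since $K$ is unmarked, $Y'$ blocks more than $s$ members, and hence so does
$Y$.
\qed\end{proof}

\subsection{Reduction Rules}

The first rule limits the number of components of $F$.

\begin{redrule}\label{rr:component}
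If $F$ has more than $(|X|+1)|X|^3$ components, apply Lemma~\ref{lem:mark} to
the family of components with $s=|X|+1$ and $d=3$. Delete the component $P$
that it returns, and decrease $k$ by $\alpha(P)$.
\end{redrule}

\begin{lemma}\label{lem:safe1}
Reduction~\ref{rr:component} is safe.
\end{lemma}

\begin{proof}
Let $I$ be a MIS of $G-P$. If $I\cap X$ blocks $P$, then it blocks at least
$|X|+1$ other components, and so
\[
 |I|\le |X|+\alpha(F-P)-(|X|+1)<\alpha(F-P)\le\alpha(G-P),
\]
a contradiction. Thus some MIS of $P$ has no neighbor in $I\cap X$, and it can
be added to $I$. This gives $\alpha(G)\ge\alpha(G-P)+\alpha(P)$. The opposite
inequality is trivial.
\qed\end{proof}

The second rule shrinks the components. Fix a tiling of $F$. We call an edge of
$F$ between different tiles a \emph{link}. The \emph{degree} of a tile is the
number of links incident to it.

\begin{definition}[Cells]
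A tile is \emph{thin} if each of its vertices is incident to at most one link.
A tile is a \emph{hinge} if it has degree two and both links are incident to
the same vertex of the tile, its \emph{pivot}. A \emph{cell} is either a thin
tile or the union of two hinges joined by a link.
\end{definition}

Note that the thin tiles and the hinges are exactly the tiles of degree at most
two.

\begin{observation}\label{obs:cell}
Every cell $K$ is a path, and
\begin{enumerate}
\item[(a)] $\alpha(K)$ equals the number of tiles in $K$;
\item[(b)] every independent subset of $K$ has at most one neighbor in $F-K$.
\end{enumerate}
\end{observation}

This is immediate for a thin tile. If $K$ consists of hinges with pivots $p$
and $q$, then $pq$ is the only edge between the two hinges. They are not both
singletons, because the matching is maximum. So $K$ is a path on three or four
vertices, and $\alpha(K)=2$. Exactly two links leave $K$, one at $p$ and one at
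$q$, and an independent set cannot contain both $p$ and $q$.

\begin{lemma}\label{lem:pack}
Every inclusion-maximal family $\cK$ of disjoint cells has at least $|V(F)|/24$
members.
\end{lemma}

\begin{proof}
Let $M$ be the matching and $t$ the number of tiles. The number of links is
$|E(F)|-|M|\le|V(F)|-|M|=t$. Consider the tiles that lie in no member of $\cK$.
By maximality none of them is thin, so they consist of $h$ hinges and $b$ tiles
of degree at least three. Summing degrees gives $2h+3b\le 2t$. Again by
maximality, no link joins two of these $h$ hinges, so $2h\le t$. Therefore
\[
 6(h+b)=2h+2(2h+3b)\le 5t.
\]
The members of $\cK$ thus contain at least $t/6$ tiles, and
$|\cK|\ge t/12\ge|V(F)|/24$.
\qed\end{proof}

\begin{definition}[Projection]
Let $T=\{u,v\}$ be a tile, where $u=v$ is allowed. To \emph{project} $T$,
delete $N[u]\cap N[v]$ from $G$ and from $X$, and then make every remaining
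neighbor of $u$ adjacent to every remaining neighbor of $v$.
\end{definition}

\begin{lemma}\label{lem:project}
Let $G'$ and $X'$ arise by projecting a tile $T$ of degree at most two. Then
$G'-X'$ is a minor of $F$. If some MIS of $G$ meets $T$, then
$\alpha(G')=\alpha(G)-1$.
\end{lemma}

\begin{proof}
An edge is added inside $F$ only if $u\ne v$ and the links of $T$ are $ua$ and
$vb$ with $a\ne b$. In that case the path $auvb$ is replaced by the edge $ab$,
which amounts to two contractions. Otherwise $F$ only loses vertices. This
proves the first claim.

By construction, the independent sets of $G'$ are exactly the independent sets
$S$ of $G-T$ that avoid $N(u)$ or avoid $N(v)$. These are the sets for which
$S\cup\{u\}$ or $S\cup\{v\}$ is independent in $G$. Hence $\alpha(G')+1$ is the
largest size of an independent set of $G$ that meets $T$.
\qed\end{proof}

\begin{redrule}\label{rr:cell}
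Let $c$ be the number of cycles of $F$, and let $s=|X|+c$. If
$|V(F)|>24s|X|^2$, compute a tiling of $F$ and, greedily, a maximal family
$\cK$ of disjoint cells. Apply Lemma~\ref{lem:mark} to $\cK$ with this $s$ and
$d=2$. Project one tile of the cell $K$ that it returns, and decrease $k$ by
one.
\end{redrule}

Lemma~\ref{lem:mark} applies here, since cells are paths and $|\cK|>s|X|^2$ by
Lemma~\ref{lem:pack}.

\begin{lemma}\label{lem:safe2}
Reduction~\ref{rr:cell} is safe.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:project}, it suffices to find a MIS of $G$ that meets every
tile of $K$. Let $I$ be any MIS of $G$, and let $t$ be the number of tiles of
$F$. Observation~\ref{obs:tiles} gives
\[
 |I\setminus X|\ge\alpha(F)-|X|\ge t-c-|X|=t-s,
\]
so $I$ misses at most $s$ tiles. By Observation~\ref{obs:cell}(a), it misses a
tile in each cell blocked by $I\cap X$. Hence $I\cap X$ blocks at most $s$
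members of $\cK$, and by the choice of $K$ it does not block $K$. Let $J$ be a
MIS of $K$ with no neighbor in $I\cap X$.

If $I$ meets every tile of $K$, we are done. Otherwise $|I\cap K|\le|J|-1$ by
Observation~\ref{obs:cell}(a), and $J$ has at most one neighbor in
$I\setminus K$ by Observation~\ref{obs:cell}(b). The independent set
\[
 \bigl(I\setminus(K\cup N(J))\bigr)\cup J
\]
is therefore at least as large as $I$. It contains $J$, so it meets every tile
of $K$.
\qed\end{proof}

\subsection{Bound on size of reduced instances}

\begin{theorem}\label{thm:main}
Every instance $(G,X,k)$ of \textsc{IS/PFM} can be turned, in deterministic
polynomial time, into an equivalent instance $(G',X',k')$ with
$X'\subseteq X$, $k'\le k$ and
\[
 |V(G')|\le |X|+24\,|X|^2\bigl(|X|^4+|X|^3+|X|\bigr).
\]
\end{theorem}

\begin{proof}
Apply the two rules, in any order, for as long as possible. They are safe by
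Lemmas~\ref{lem:safe1} and~\ref{lem:safe2}. Each application takes polynomial
time and deletes a vertex, and neither rule enlarges $X$ or $k$. At the end
Reduction~\ref{rr:component} does not apply, so $G'-X'$ has at most
$|X|^4+|X|^3$ components, and hence $c\le|X|^4+|X|^3$ cycles.
Reduction~\ref{rr:cell} does not apply either, so $G'-X'$ has at most
$24(|X|+c)|X|^2$ vertices.
\qed\end{proof}

Unless $0<k'<|V(G')|$, the answer is trivial and we may output an instance of
constant size. Passing back to vertex covers gives the theorem of Fomin and
Str{\o}mme with a smaller exponent.

\begin{corollary}
\textsc{VC/PFM} has a kernel with $\cO(|X|^6)$ vertices.
\end{corollary}

\begin{remark}
Reduction~\ref{rr:cell} never increases the number $c$ of cycles of $F$. Used
alone, it therefore leaves at most $|X|+24(|X|+c)|X|^2$ vertices. This has two
further consequences, neither of which is needed above.

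First, $c=0$ gives a kernel with $24|X|^3+|X|$ vertices when $X$ is a feedback
vertex set, which reproves the cubic bound of~\cite{JB}.

Second, let $\mathcal C$ be a hereditary class, closed under disjoint union, on
which \textsc{Vertex Cover} is polynomial-time solvable. Suppose that for all
$H\in\mathcal C$, every minimal set $Z$ with $\alpha(H-Z)<\alpha(H)$ has at
most $d$ vertices. By~\cite[Theorem~3]{HKP}, an instance with
$G-X\in\mathcal C$ can be reduced in polynomial time to an equivalent one, with
the same modulator, in which $G'-X\in\mathcal C$ has $\cO(|X|^d)$ components.
Pseudoforests qualify with $d=3$: such a set $Z$ lies in one component, and
Lemma~\ref{lem:small} applies after giving each vertex of $Z$ a private new
neighbor. Using this result in place of Reduction~\ref{rr:component} yields a
kernel with $\cO(|X|^5)$ vertices, which extends the bound of~\cite{MRS} to
pseudoforests.
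\end{remark}

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}

By minimality of $Y$, for each $y\in Y$ there is a MIS $I_y$ of $K$ that
contains no neighbor of $Y\setminus\{y\}$. Suppose that $|Y|$ exceeds the
claimed bound. We first find a bipartite induced subgraph $H$ of $K$ and
distinct $x,y,z\in Y$ such that $I_x$, $I_y$ and $I_z$ all lie in $H$.

If $K$ is bipartite, take $H=K$ and any three elements of $Y$. Otherwise $K$
has exactly one cycle $C$, this cycle is odd, and $|Y|\ge4$. Take four elements
of $Y$. Each of the four corresponding sets contains fewer than half of the
vertices of $C$, so some vertex $w$ of $C$ lies in at most one of them. The
forest $H=K-w$ then contains three of these sets.

The sets $I_x,I_y,I_z$ are maximum independent sets of $H$, so
$\alpha(H)=\alpha(K)$. Fix a tiling of $H$. By Proposition~\ref{prop:konig},
there are $\alpha(K)$ tiles, and each of the three sets meets all of them. Let
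$J$ consist of the vertices that lie in at least two of the three sets.
\begin{itemize}
\item Any two vertices of $J$ lie together in one of the three sets, so $J$ is
independent.
\item A tile has at most two vertices and meets all three sets, so it meets
$J$. Thus $|J|=\alpha(K)$.
\item A neighbor of $a\in Y$ lies in no set $I_b$ with $b\ne a$, so it does not
lie in $J$.
\end{itemize}
Hence $J$ is a MIS of $K$ that avoids $N(Y)$, contradicting the assumption that
$Y$ blocks $K$.
\qed

\end{document}
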